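\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assu}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PL}{\mathcal{P}_L}

\title{A short proof of the law of large numbers for branching Markov
processes with ergodic ancestral lineages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Marguet's $\mathbb L_2$ law of large numbers for the
ancestral lineages of a branching Markov process with time-dependent division
rate. The drift and minorization conditions imply that Doeblin's argument
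applies directly on a set of laws with bounded Lyapunov moment. One second
moment computation then yields the theorem, under a weaker minorization
condition and with a rate at least as good as the original one. We also show
that the accompanying corollary, where the mean population size is replaced by
the actual one, fails under its stated hypotheses, and we prove it under a
uniform second moment bound.
\end{abstract}

\paragraph*{A.M.S. classification:} 60J80, 60F25, 60J25.

\section{Introduction}

Consider a population in continuous time where each individual carries a
Markovian trait and splits in two at a rate depending on its trait and on
time. Marguet \cite{M} proved that, if the lineage of a typical individual
forgets its starting point, then averages over the lineages of the living
individuals become deterministic. Our aim is to give a simpler proof of this
theorem, including its rate.

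Laws of large numbers for general branching Markov processes were obtained by
Asmussen and Hering \cite{AH}. The combination of a second moment computation
with the ergodicity of a tagged lineage appears in \cite{G} for bifurcating
chains, in \cite{BDMT} for a constant division rate, and in \cite{B} for
discrete generations in varying environment. More recent results, for
time-homogeneous processes, can be found in \cite{JS,BBC,DEH}. Ergodicity
under drift and minorization conditions is Harris' theorem. In \cite{M} it is
proved by the method of Hairer and Mattingly \cite{HM}, which contracts a
weighted distance by treating large and small values of the Lyapunov function
separately. The shortest earlier proof that we know is due to Ca\~nizo and
Mischler \cite[Section 3]{CM}. They work with the Jordan decomposition of
measures of zero mass, derive a local coupling condition, and control two
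norms by the eigenvalues of a $2\times2$ matrix.

Let $V_t$ be the set of individuals alive at time $t$, let $N_t$ be their
number, and let $m(x,s,t)$ be the mean of $N_t$ when the population starts at
time $s$ from one individual with trait $x$. A typical lineage at time $\tau$
is described by a time-inhomogeneous Markov process $Y^{(\tau)}$, the
auxiliary process of \cite{Mus}. For a bounded function $F$ of a path of
length $T$, put
\[
P_{r,t,T}F(x)=\E\Big[F\big(Y^{(t+T)}_{t+s},s\le T\big)\,\Big|\,
Y^{(t+T)}_r=x\Big],\qquad r\le t .
\]
The main theorem of \cite{M} (Theorem 3.3 there) says that, for all traits
$x_0,x_1$ and a population issued from $x_0$,
\[
\frac{1}{m(x_0,0,t+T)}\sum_{u\in V_{t+T}}
\Big(F(X^u_{t+s},s\le T)-P_{0,t,T}F(x_1)\Big)\xrightarrow[t\to\infty]{}0
\quad\text{in }\mathbb L_2,
\]
with an explicit exponential rate. It is contained in Theorem \ref{thm:main}
below.

The simplification comes from the following observation. Let $P$ be a Markov
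kernel with Lyapunov function $V$ and minorizing measure $\nu$. For suitable
$L$ and $\lambda$, the set $\PL$ of probability measures $\pi$ with
$\pi(V)\le L$ satisfies
\begin{equation}\label{eq:idea}
\PL\,P\subset\lambda\nu+(1-\lambda)\PL .
\end{equation}
Indeed, $\pi P\ge\lambda\nu$ by Markov's inequality, and the drift lowers the
moment enough to pay for renormalizing the remainder. Iterating
\eqref{eq:idea} gives ergodicity, with no auxiliary distance, Jordan
decomposition or matrix. It also halves the level of $V$ up to which the
minorization is required, and improves the ergodic rate. The idea of removing
a fraction so small that the remainder stays in its class comes from coupling
arguments for expanding maps \cite{Z,KKM}, where the class is defined by the
regularity of a density. The rest of the proof sorts pairs of individuals by
their last common ancestor, as in \cite{G,BDMT,M}. We do this directly,
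without quoting a formula for forks, and with one bound valid at all division
times.

Corollary 3.4 of \cite{M}, which the introduction of that paper presents as
its main result, replaces $m(x_0,0,t+T)$ by $N_{t+T}$. We do not prove it
under its stated hypotheses, because it is false under them (Proposition
\ref{prop:counter}). We prove it when its second moment hypothesis is made
uniform in the starting time and trait (Corollary \ref{cor:lln}). This covers
the application given in \cite{M}.

\paragraph*{Outline.}
Section \ref{sec:model} recalls the model. The results are stated in Sections
\ref{sub:ergo} and \ref{sub:lln} and proved in Section \ref{sub:proofs}. The
whole proof of the main theorem is in Sections \ref{sub:p1} and \ref{sub:p2}.
Section \ref{sec:ex} contains examples in varying environment.

\paragraph*{Notation.}
Individuals are finite words on $\{0,1\}$. The ancestor is $\emptyset$, the
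children of $v$ are $v0$ and $v1$, and $u\ge v$ means that $u$ is $v$ or a
descendant of $v$. For $u\in V_t$ and $s\le t$, $X^u_s$ is the trait of the
member of the lineage of $u$ alive at time $s$. We write $\Prob_{r,x}$ and
$\E_{r,x}$ for a population started at time $r$ from one individual with trait
$x$, and $(\mathcal F_t)$ for its filtration. Numbered statements of \cite{M}
refer to the arXiv version.

\section{The branching process}\label{sec:model}

\paragraph*{Traits and divisions.}
Traits lie in a complete subset $\X$ of $\mathbb R^p$. Between divisions they
evolve independently, as a c\`adl\`ag strong Markov process $X$ with generator
$(\G,\mathcal D(\G))$ on $\mathcal C_b(\X)$. An individual with trait $x$ at
time $t$ divides at rate $B(t,x)$, where $B$ is continuous. The traits of its
two children have joint law $Q(x,dy_0,dy_1)$, with both marginals equal to
$Q(x,dy)$. Given these traits, the two children found independent families.
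The standing hypotheses of \cite{M} are as follows.

\begin{assu}\label{a1}
There are $\gamma\ge1$, $c_1,c_2\ge0$ and continuous positive functions
$b_1,b_2$ such that:
\begin{enumerate}
\item $B(t,x)\le b_1(t)|x|^\gamma+b_2(t)$, where $|x|=\sum_i|x_i|$;
\item $Q(x,\cdot)$ is carried by $\{y_0+y_1\le x\}$;
\item $\int_0^\infty B(s,X_s)\,ds=\infty$ almost surely, from every initial
trait;
\item $|x|^\gamma$ is a pointwise limit of functions $h_n\in\mathcal D(\G)$
with $\lim_n\G h_n(x)\le c_1|x|^\gamma+c_2$.
\end{enumerate}
\end{assu}

\begin{assu}\label{a2}
The map $s\mapsto m(x,s,t)$ is $\mathcal C^1$ on $[0,t]$. The functions
$f\in\mathcal D(\G)$ such that $m(\cdot,s,t)f\in\mathcal D(\G)$ for all
$s\le t$ are dense in $\mathcal C_b(\X)$, and for them
$s\mapsto\G(m(\cdot,s,t)f)(x)$ is continuous.
\end{assu}

\begin{assu}\label{a3}
For each $t$, the ratio $\int m(y,s,t)Q(x,dy)/m(x,s,t)$ is bounded over
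$x\in\X$ and $s\le t$.
\end{assu}

These hypotheses serve only to define the objects. They ensure that the
population does not explode, that $1\le m(x,s,t)<\infty$, and that the
following description holds \cite{Mus}.

\paragraph*{The auxiliary process.}
Let $M_{r,s}f(x)=\E_{r,x}\sum_{u\in V_s}f(X^u_s)$. For $r\le s\le\tau$, the
operators
\begin{equation}\label{eq:kernel}
P^{(\tau)}_{r,s}f(x)=\frac{M_{r,s}\big(f\,m(\cdot,s,\tau)\big)(x)}{m(x,r,\tau)}
\end{equation}
are the transition kernels of a Markov process $Y^{(\tau)}$, whose generators
we denote by $\mathcal A^{(\tau)}_s$. Its law is the normalized mean measure
of the lineages: for bounded measurable $H$,
\begin{equation}\label{eq:mto}
\E_{r,x}\sum_{u\in V_\tau}H(X^u_s,r\le s\le\tau)
=m(x,r,\tau)\,\E\big[H(Y^{(\tau)}_s,r\le s\le\tau)\,\big|\,Y^{(\tau)}_r=x\big].
\end{equation}
This is the Many-to-One formula \cite[Theorem 3.1]{Mus}. It can be taken as
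the definition of $Y^{(\tau)}$.

\section{Long-time behaviour of the population}

We first state the ergodicity of the auxiliary process and then the law of
large numbers. The proofs follow both statements.

\subsection{Ergodicity of the auxiliary process}\label{sub:ergo}

\begin{assu}\label{a4}
There are a measurable $V:\X\to\mathbb R_+$ and constants $c,d>0$ and $R>d/c$
such that:
\begin{enumerate}
\item $\mathcal A^{(\tau)}_sV\le-cV+d$ for all $s\le\tau$;
\item for all $\Delta>0$ there is $\alpha(\Delta)\in(0,1)$, and for all
$s,\Delta>0$ a probability measure $\nu_{s,s+\Delta}$, such that
\[
P^{(\tau)}_{s,s+\Delta}(x,\cdot)\ge\alpha(\Delta)\,\nu_{s,s+\Delta}
\qquad\text{whenever }V(x)\le R\text{ and }\tau\ge s+\Delta .
\]
\end{enumerate}
\end{assu}

In \cite{M} the same is assumed with $R>2d/c$. As $V$ may be unbounded, the
first point refers to the extended generator. It makes
$e^{cs}(V(Y^{(\tau)}_s)-d/c)$ a local supermartingale. This process is bounded
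below on $[r,\tau]$, so it is a supermartingale, and
\begin{equation}\label{eq:drift}
P^{(\tau)}_{r,s}V\le e^{-c(s-r)}V+\big(1-e^{-c(s-r)}\big)\frac dc .
\end{equation}
Define
\[
\eta(\Delta)=1-e^{-c\Delta},\qquad
\lambda(\Delta)=\Big(1-\frac d{cR}\Big)
\frac{\alpha(\Delta)\eta(\Delta)}{\alpha(\Delta)+\eta(\Delta)},\qquad
c_*=\sup_{\Delta>0}\frac{-\log(1-\lambda(\Delta))}{\Delta}.
\]
Since $0<\lambda(\Delta)<\eta(\Delta)$, we have $0<c_*\le c$.

\begin{prop}\label{prop:ergo}
Suppose Assumptions \ref{a1}--\ref{a4} and let $0<\theta<c_*$. There is $C_0$
such that, for all $0\le r\le t\le\tau$, all $K\ge1$, all probability measures
$\pi,\pi'$ with $\pi(V),\pi'(V)\le K$, and all measurable $g$ with $|g|\le1$,
\[
\big|\pi P^{(\tau)}_{r,t}g-\pi'P^{(\tau)}_{r,t}g\big|\le C_0Ke^{-\theta(t-r)} .
\]
\end{prop}

\subsection{Laws of large numbers}\label{sub:lln}

Put $W=1\vee V$ and, following \cite{M},
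\begin{gather*}
c(x)=\liminf_{t\to\infty}\frac{\log m(x,0,t)}t,\qquad
\varphi_s(x,y)=\sup_{t\ge s}\frac{m(x,0,s)\,m(y,s,t)}{m(x,0,t)},\\
J\psi(x)=2\int\psi(y_0)\psi(y_1)\,Q(x,dy_0,dy_1).
\end{gather*}

\begin{assu}\label{a5}
For each $x\in\X$ there are $D_1\ge0$ and $0\le\alpha_1<c(x)$ such that, for
all $s>0$,
\[
q_x(s):=\E\Big[B\big(s,Y^{(s)}_s\big)\,J\big(W\varphi_s(x,\cdot)\big)
\big(Y^{(s)}_s\big)\,\Big|\,Y^{(s)}_0=x\Big]\le D_1e^{\alpha_1s}.
\]
\end{assu}

The constants may depend on $x$. Below, they are those of $x_0$.

\begin{thm}\label{thm:main}
Suppose Assumptions \ref{a1}--\ref{a5}. Let $x_0,x_1\in\X$ and
\[
0<\theta<\min\Big(c_*,\frac{c(x_0)-\alpha_1}2\Big).
\]
There is $C$ such that, for all $t,T>0$ and all bounded measurable
$F:\mathbb D([0,T],\X)\to\mathbb R$,
\begin{equation}\label{eq:main}
\E_{0,x_0}\Bigg[\bigg(\sum_{u\in V_{t+T}}
\frac{F(X^u_{t+s},s\le T)-P_{0,t,T}F(x_1)}{m(x_0,0,t+T)}\bigg)^2\Bigg]
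\le C\|F\|_\infty^2\,e^{-2\theta t}.
\end{equation}
\end{thm}

\begin{rem}[Comparison of rates]\label{rem:rate}
The rate in \cite{M} is $v(t)=\exp(\min(\bar c,\frac{c(x_0)-\alpha_1}2)t)$,
where $\bar c=\sup_\Delta\Delta^{-1}\log(1/\bar\alpha_\Delta)$. Write
$\kappa=d/(cR)<1/2$, and let $\alpha,\eta,\lambda$ be evaluated at $\Delta$.
By its definition in \cite[Section 3.3.1]{M}, $\bar\alpha_\Delta$ is at least
\[
\gamma^1_\Delta=1-(1-2\kappa)\frac{\alpha^0\eta}{\alpha^0+2\kappa\eta}
\qquad\text{for some }\alpha^0\in(0,2\kappa\alpha).
\]
With $b=(1-2\kappa)/(1-\kappa)\in(0,1)$, this gives
$\bar\alpha_\Delta\ge1-b\lambda\ge(1-\lambda)^b$. Hence $\bar c\le bc_*<c_*$.
The $\mathbb L_2$ norm in \eqref{eq:main} is therefore $O(1/v(t))$ if
$\bar c<(c(x_0)-\alpha_1)/2$. In all cases it is $O(e^{\varepsilon t}/v(t))$
for every $\varepsilon>0$, and its square is $o(1/v(t))$. The same
$\varepsilon$ appears in the proof in \cite{M}, and it cannot be removed
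(Remark \ref{rem:eps}).
\end{rem}

We now normalize by the actual size of the population. Set
\[
\mathcal E_t=\frac1{N_{t+T}}\sum_{u\in V_{t+T}}F(X^u_{t+s},s\le T)
-P_{0,t,T}F(x_1).
\]
Corollary 3.4 of \cite{M} asserts that $\mathcal E_t\to0$ in $\mathbb L_2$
under one more hypothesis:
\begin{equation}\label{eq:old}
\sup_{t\ge0}\E_{0,x}\big[N_t^2\big]/m(x,0,t)^2<\infty
\qquad\text{for all }x\in\X .
\end{equation}
We shall see that \eqref{eq:old} already follows from Assumption \ref{a5}. By
the Paley--Zygmund inequality, it keeps the probability that $N_t$ is much
smaller than its mean away from $1$. The argument in \cite{M} needs this
probability to be close to $0$, which may fail. A uniform version of
\eqref{eq:old} is enough.

\begin{assu}\label{a6}
There is $A<\infty$ such that
$\limsup_{t\to\infty}\E_{r,x}[N_t^2]/m(x,r,t)^2\le A$ for all $r\ge0$ and
$x\in\X$.
\end{assu}

\begin{cor}\label{cor:lln}
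In the setting of Theorem \ref{thm:main}, for every $\delta>0$,
\begin{equation}\label{eq:split}
\E_{0,x_0}\big[\mathcal E_t^2\big]\le\|F\|_\infty^2
\Big(C\delta^{-2}e^{-2\theta t}
+4\,\Prob_{0,x_0}\big(N_{t+T}\le\delta\,m(x_0,0,t+T)\big)\Big).
\end{equation}
If Assumption \ref{a6} also holds, then $\mathcal E_t\to0$ in
$\mathbb L_2(\Prob_{0,x_0})$ as $t\to\infty$.
\end{cor}

\subsection{Proofs}\label{sub:proofs}

\subsubsection{Proof of Proposition \ref{prop:ergo}}\label{sub:p1}

Choose $\Delta$ with $1-\lambda(\Delta)\le e^{-\theta\Delta}$, and drop it
from the notation. The level $L=(\alpha R+\eta d/c)/(\alpha+\eta)$ lies in
$(d/c,R)$ and satisfies
\[
\alpha(R-L)=\eta(L-d/c)=\lambda R .
\]
Let $\PL$ be the set of probability measures $\mu$ with $\mu(V)\le L$.

\paragraph*{Step 1.}
Let $P=P^{(\tau)}_{s,s+\Delta}$ and $\nu=\nu_{s,s+\Delta}$, with $s>0$. For
$\mu\in\PL$, Markov's inequality and \eqref{eq:drift} give
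\begin{align}
\mu P&\ge\alpha\,\mu(V\le R)\,\nu\ge\alpha(1-L/R)\,\nu=\lambda\nu,
\label{eq:minor}\\
\mu P(V)&\le(1-\eta)L+\eta d/c=L-\lambda R\le(1-\lambda)L .\notag
\end{align}
Since $V\ge0$, it follows that $(\mu P-\lambda\nu)/(1-\lambda)\in\PL$, which
is \eqref{eq:idea}. Thus each step of length $\Delta$ maps a difference of two
elements of $\PL$ to $1-\lambda$ times another such difference.

\paragraph*{Step 2.}
Define $w>0$ by $e^{cw}=1+K/(L-d/c)$, and let
$n=\lfloor(t-r-w)/\Delta\rfloor$. If $n\ge0$, then $\pi P^{(\tau)}_{r,r+w}$
and $\pi'P^{(\tau)}_{r,r+w}$ belong to $\PL$ by \eqref{eq:drift}, and $n$
applications of Step 1 give
\[
\big|\pi P^{(\tau)}_{r,t}g-\pi'P^{(\tau)}_{r,t}g\big|\le2e^{-\theta n\Delta}.
\]
This bound is trivial if $n<0$. As $n\Delta\ge t-r-w-\Delta$ and
$\theta\le c$, it is at most $2e^{\theta\Delta}e^{cw}e^{-\theta(t-r)}$. We may
take $C_0=2e^{\theta\Delta}\big(1+1/(L-d/c)\big)$. \qed

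\subsubsection{Proof of Theorem \ref{thm:main}}\label{sub:p2}

Assume $\|F\|_\infty\le1$. Write $\tau=t+T$, $m_s=m(x_0,0,s)$ and
$\E=\E_{0,x_0}$. Let $\beta_v$ be the division time of $v$, and let
$y_{v0},y_{v1}$ be the traits of its children at birth. Put
\[
f(u)=F(X^u_{t+s},s\le T)-P_{0,t,T}F(x_1),\qquad
S_v=\sum_{u\in V_\tau,\,u\ge v}f(u).
\]
Sorting pairs of distinct individuals by their last common ancestor, we get
\begin{equation}\label{eq:square}
S_\emptyset^2=\sum_{u\in V_\tau}f(u)^2+2\sum_{v:\,\beta_v\le\tau}S_{v0}S_{v1}.
\end{equation}

Let $\mathcal H_v$ be generated by $\beta_v$, the lineage of $v$ up to
$\beta_v$, and $y_{v0},y_{v1}$. Given $\mathcal H_v$, the sums $S_{v0}$ and
$S_{v1}$ are independent. Write $s=\beta_v$ and $y=y_{vi}$. We claim that
\begin{equation}\label{eq:child}
\big|\E[S_{vi}\mid\mathcal H_v]\big|
\le C_1e^{-\theta(t-s)}W(y)\,m(y,s,\tau)
\le C_1e^{-\theta(t-s)}\,\frac{m_\tau}{m_s}\,W(y)\varphi_s(x_0,y),
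\end{equation}
where $C_1=C_0(1+V(x_1)+d/c)\ge2$. The second inequality is the definition of
$\varphi_s$. The first is clear for $s>t$, since $|f|\le2$. For $s\le t$,
formula \eqref{eq:mto} and the Markov property give, with $g=P_{t,t,T}F$,
\[
\E[S_{vi}\mid\mathcal H_v]
=m(y,s,\tau)\,\big(\delta_y-\delta_{x_1}P^{(\tau)}_{0,s}\big)P^{(\tau)}_{s,t}g .
\]
By \eqref{eq:drift}, Proposition \ref{prop:ergo} applies with
$K=W(y)(1+V(x_1)+d/c)$. This proves the claim.

Individuals divide at rate $B$. Hence, for measurable $\psi_s\ge0$, the
compensation formula reads
\[
\E\sum_{v:\,\beta_v\le\tau}2\psi_{\beta_v}(y_{v0})\psi_{\beta_v}(y_{v1})
=\int_0^\tau M_{0,s}\big(B(s,\cdot)J\psi_s\big)(x_0)\,ds ,
\]
and $M_{0,s}(x_0,\cdot)=m_sP^{(s)}_{0,s}(x_0,\cdot)$ by \eqref{eq:kernel}.
Take for $\psi_s(y)$ the right-hand side of \eqref{eq:child}. Then
\eqref{eq:square} yields
\begin{equation}\label{eq:final}
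\frac{\E[S_\emptyset^2]}{m_\tau^2}\le\frac4{m_\tau}
+C_1^2\,e^{-2\theta t}\int_0^\infty e^{2\theta s}\,\frac{q_{x_0}(s)}{m_s}\,ds .
\end{equation}
Choose $\zeta$ with $\alpha_1+2\theta<\zeta<c(x_0)$. Since $m_s\ge1$, there is
$a>0$ such that $m_s\ge ae^{\zeta s}$ for all $s\ge0$. So the integral is
finite by Assumption \ref{a5}, and $1/m_\tau\le e^{-2\theta t}/a$. This is
\eqref{eq:main}.

It remains to justify taking expectations term by term in \eqref{eq:square}.
For $f\equiv1$, all terms are nonnegative and
$\E[S_{vi}\mid\mathcal H_v]=m(y,s,\tau)$. The same computation then gives
\[
\frac{\E[N_\tau^2]}{m_\tau^2}\le1+\int_0^\infty\frac{q_{x_0}(s)}{m_s}\,ds<\infty .
\]
For general $f$, the absolute values of the terms of \eqref{eq:square} add up
to at most $4N_\tau^2$, so Fubini's theorem applies. The last display also
proves \eqref{eq:old}. \qed

\subsubsection{Proof of Corollary \ref{cor:lln}}

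We keep the notation above. Since $\mathcal E_t=S_\emptyset/N_\tau$ and
$|\mathcal E_t|\le2\|F\|_\infty$, the bound \eqref{eq:split} follows from
\eqref{eq:main}. Take $\delta=e^{-\theta\tau/2}$ and put
$\ell_\tau=e^{-\theta\tau/2}m_\tau$, which tends to infinity. It suffices to
show that $\Prob_{0,x_0}(N_\tau\le\ell_\tau)\to0$.

\paragraph*{Step 1.}
We show that $\liminf_\tau m(y,r,\tau)/m_\tau>0$ for all $r$ and $y$. By
\eqref{eq:drift}, there is $s>r$ such that $P^{(\tau)}_{0,s}(x_0,\cdot)$ and
$P^{(\tau)}_{r,s}(y,\cdot)$ lie in $\PL$ for all $\tau\ge s$. Let
$s'=s+\Delta\le\tau$, $\nu=\nu_{s,s'}$ and $h=m(\cdot,s',\tau)$. Using
\eqref{eq:kernel} and \eqref{eq:minor}, first with horizon $s'$ and then with
horizon $\tau$, we get
\[
m(y,r,\tau)=M_{r,s'}h(y)\ge P^{(s')}_{r,s'}h(y)\ge\lambda\nu(h),\qquad
\frac{m_{s'}}{m_\tau}=P^{(\tau)}_{0,s'}(1/h)(x_0)\ge\lambda\nu(1/h).
\]
As $\nu(h)\nu(1/h)\ge1$, we obtain $m(y,r,\tau)/m_\tau\ge\lambda^2/m_{s'}$.

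\paragraph*{Step 2.}
By Step 1, $\ell_\tau\le m(y,r,\tau)/2$ for large $\tau$. The Paley--Zygmund
inequality $\Prob(Z>\E Z/2)\ge(\E Z)^2/(4\E Z^2)$ and Assumption \ref{a6} give
\[
\limsup_{\tau\to\infty}\Prob_{r,y}(N_\tau\le\ell_\tau)\le\rho:=1-\frac1{4A}.
\]
The $N_r$ families present at time $r$ evolve independently, so
\[
\limsup_{\tau\to\infty}\Prob_{0,x_0}(N_\tau\le\ell_\tau\mid\mathcal F_r)
\le\rho^{N_r}.
\]
Since $\ell_\tau\to\infty$, Fatou's lemma gives
$\Prob_{0,x_0}(\sup_\tau N_\tau<\infty\mid\mathcal F_r)\le\rho<1$ for all $r$.
By L\'evy's zero--one law, $N_r\to\infty$ almost surely. The reverse Fatou
lemma now gives
$\limsup_\tau\Prob_{0,x_0}(N_\tau\le\ell_\tau)\le\E[\rho^{N_r}]$, which tends
to $0$ as $r\to\infty$. \qed

\section{Examples in varying environment}\label{sec:ex}

This section is not used in the proofs above. We begin with the
size-structured model of \cite[Section 4]{M}, where Assumptions \ref{a4} and
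\ref{a5} are checked. Cells grow exponentially at a common rate, divide at a
rate equal to their size times a function of time, and share their size
between their children. The total size is deterministic, and so is the total
division rate. Hence $N_t-1$ is a Poisson variable under $\Prob_{r,x}$. With
$m=m(x,r,t)$, we get $\E_{r,x}[N_t^2]/m^2=1+(m-1)/m^2\le5/4$. So Assumption
\ref{a6} holds in this model.

In general, Assumption \ref{a6} cannot be replaced by \eqref{eq:old}. The
obstruction is that a population may grow forever at a smaller rate than its
mean. Several rates of growth are known to occur in varying environment
\cite{MS}, and \cite{J} gives conditions that exclude this for finitely many
types.

Let $\X=\{0,1,2,4\}$. Between divisions, trait $2$ jumps to $4$ at rate $1$
and the other traits are constant. Divisions are given by the following table,
with the children in uniformly random order.
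\[
\begin{array}{c|cccc}
x&0&1&2&4\\\hline
B(t,x)&10&e^{3t}&e^{-3t}&1\\
\text{children}&0,0&0,1&1,1&2,2
\end{array}
\]

\begin{prop}\label{prop:counter}
This process satisfies Assumptions \ref{a1}--\ref{a5}, with $R>2d/c$ and with
$\alpha_1,D_1$ independent of $x$, and it satisfies \eqref{eq:old}. However,
for $x_0=2$, $x_1=0$ and $F(\omega)=\mathbf 1_{\{\omega_0=0\}}$, we have
$\E_{0,x_0}[\mathcal E_t^2]\ge1/2$ for all $t$.
\end{prop}

\begin{proof}
The state space is finite, the rates are smooth in time, and divisions
conserve the sum of the traits. The motion $X$ leaves $2$ for good, and
$B\ge1$ elsewhere. So Assumptions \ref{a1}--\ref{a3} hold.

Let $h_s(1)=e^{3s}$ and $h_s(x)=1$ for $x\ne1$. The mean semigroup has
generators $\mathcal L_sf=\G f+B(s,\cdot)(2Qf-f)$. At $x=0,1,2,4$, the values
of $(\partial_s+\mathcal L_s)h_s$ are $10$, $4e^{3s}$, $2-e^{-3s}$ and $1$.
Hence $(\partial_s+\mathcal L_s)h_s\le10h_s$, and
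\begin{equation}\label{eq:up}
m(x,r,t)\le M_{r,t}h_t(x)\le h_r(x)\,e^{10(t-r)},
\end{equation}
with equality for $x=0$.

Next, for each $\Delta>0$ there is $\varepsilon(\Delta)\in(0,1)$ such that,
for all $r$ and $x$,
\begin{equation}\label{eq:low}
M_{r,r+\Delta}(x,\{0\})\ge\varepsilon(\Delta)\,h_r(x).
\end{equation}
This is clear for $x=0$. An individual with trait $1$ always leaves one
descendant with trait $1$, which produces children with trait $0$ at rate at
least $e^{3r}$. So the left-hand side is at least $\Delta e^{3r}$ for $x=1$.
Let $x\in\{2,4\}$. On $[r,r+\Delta]$, these two traits have total jump rate at
most $2$, trait $4$ divides at rate $1$, and trait $2$ divides at rate at
least $e^{-3\Delta}e^{-3r}$. Thus an individual with trait $1$ is born before
time $r+\Delta/2$ with probability at least $\varepsilon'(\Delta)e^{-3r}$, for
some $\varepsilon'(\Delta)>0$. By time $r+\Delta$, it has on average at least
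$e^{3r}\Delta/2$ descendants with trait $0$. This proves \eqref{eq:low}.

From \eqref{eq:kernel}, \eqref{eq:up} and \eqref{eq:low},
\[
P^{(\tau)}_{r,r+\Delta}(x,\{0\})
=\frac{M_{r,r+\Delta}(x,\{0\})\,e^{10(\tau-r-\Delta)}}{m(x,r,\tau)}
\ge\varepsilon(\Delta)e^{-10\Delta}.
\]
So Assumption \ref{a4} holds with $V\equiv1$, $c=d=1$, $R=3$ and
$\nu_{r,r+\Delta}=\delta_0$. The same two bounds give
$ae^{10t}\le m(x,0,t)\le e^{10t}$ with $a=\varepsilon(1)e^{-10}$. Therefore
$c(x)=10$, $\varphi_s(x,y)\le e^{3s}/a$ and $q_x(s)\le20e^{9s}/a^2$.
Assumption \ref{a5} holds with $\alpha_1=9$, and \eqref{eq:old} follows by
Section \ref{sub:p2}.

Start from $x_0=2$. The number of individuals with trait in $\{2,4\}$
increases only when an individual with trait $4$ divides, so its mean at time
$s$ is at most $e^s$. The mean total number of divisions of individuals with
trait $2$ is then at most $\int_0^\infty e^{-3s}e^s\,ds=1/2$. Hence, with
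probability at least $1/2$, all traits stay in $\{2,4\}$ forever. Since
$P_{0,t,T}F(0)=1$, we have $\mathcal E_t=-1$ for all $t$ on this event.
\end{proof}

This example uses the time dependence of $B$. It does not decide whether
Assumption \ref{a6} can be dropped when $B$ is independent of time, which is
the setting of \cite[Corollary 3.7]{M}.

\begin{rem}\label{rem:eps}
The $\varepsilon$ of Remark \ref{rem:rate} is necessary. Let $\X=\{0,1\}$,
resample the trait uniformly at rate $k$, give trait $0$ to both children, and
take $B(t,x)=1-1/(t+2)$. Then $m(x,0,t)=2e^t/(t+2)$ and $\varphi_s\equiv1$.
The assumptions hold with $V\equiv1$, $c=d=k$, $R=3$,
$\alpha(\Delta)=1-e^{-k\Delta}$, $\alpha_1=0$ and $c(x)=1$. With
$\alpha^0=\alpha(\Delta)/2$, the constant $\bar c$ is proportional to $k$, so
$v(t)=e^{t/2}$ for large $k$. Let $F(\omega)=\omega_T$. Given $\mathcal F_t$,
the $N_t$ families contribute independently to $S_\emptyset$. Each
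contribution has variance bounded below, because with probability at least
$e^{-T}(1-e^{-kT})$ the founder is resampled and does not divide during
$[t,t+T]$. So the left-hand side of \eqref{eq:main} is at least a constant
times $m_t/m_{t+T}^2$, which is of order $te^{-t}$. It is therefore not
$O(v(t)^{-2})$.
\end{rem}

\end{document}
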